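\documentclass[12pt,titlepage]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp threshold for Klein's paradox for massive bosons with
nonminimal vector interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scattering by a static nonminimal vector potential is examined in the
Duffin-Kemmer-Petiau theory in three space dimensions. For spin-0 bosons,
Klein's paradox is proved to be absent whatever the shape of the potential
and the angle of incidence. The same holds for spin-1 bosons if, far behind
the interface, the time component $A_{0}$ either has a limit or obeys
$|A_{0}|\leq m$. This bound is sharp. At every energy above $m$ there are
potentials, with $|A_{0}|$ exceeding $m$ by as little as desired, whose
reflection coefficient is as large as desired. Hence, contrary to the accepted
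view, invariance under charge conjugation does not exclude Klein's paradox.
\end{abstract}

Cardoso, Castro and de Castro \cite{ccc} studied the Duffin-Kemmer-Petiau
(DKP) equation for a square step with nonminimal vector coupling. They found
that, at normal incidence, neither spin-0 nor spin-1 bosons display Klein's
paradox \cite{kle}, by which is meant a reflection coefficient $R>1$. A
minimally coupled step does display it \cite{tati,val}. Later one-dimensional
work covered smooth steps \cite{smooth}, double steps \cite{dbl0,dbl1} and
square wells and barriers \cite{sq}. In Ref.~\cite{jpa} the motion along the
$x$-axis in arbitrary potentials $A_{0}(x)$ and $A_{1}(x)$ was reduced to
Sturm-Liouville problems, with a charge density that has the sign of the
energy. It was also argued there that no nonminimal vector potential can
produce the paradox, for either spin, because the coupling is even under charge
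conjugation. This assertion has been repeated since \cite{dbl0,dbl1,rem}, also
in three dimensions, although there the spin-1 equations with $A_{0}\neq 0$
were only partly decoupled \cite{rem}.

The present paper settles the question for three-dimensional motion and
potentials with all four components. We prove the assertion for spin 0. For
spin 1 we prove it when $A_{0}$ tends to a limit behind the interface, which
includes steps of every shape and height, and also when $|A_{0}|\leq m$ there.
The space components are unrestricted. We then show that the assertion is false
for spin 1 in general: as soon as $|A_{0}|$ may exceed $m$, there is no upper
bound on $R$. Along the way the square step is solved exactly at oblique
incidence. The counterexample borrows two old ideas, namely that a medium moving
faster than its own waves supports waves of negative energy (the Ginzburg-Frank
effect, reviewed in \cite{bek}), and that a grating couples slow waves to free
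ones \cite{smi}.

With a real nonminimal vector potential $A_{\mu }$, the DKP equation reads
\cite{kem,gue,vij}
\begin{equation}
\left( i\beta ^{\mu }\partial _{\mu }-m-i[P,\beta ^{\mu }]A_{\mu }\right)
\psi =0  \label{dkp}
\end{equation}
and conserves the current $J^{\mu }=\bar{\psi}\beta ^{\mu }\psi $. We take
$\hbar =c=1$, the metric $\mathrm{diag}(1,-1,-1,-1)$, and the matrices
$\beta ^{\mu }$ and $P$ of Ref.~\cite{ccc}. The potential is static and the time
dependence is $\exp (-iEt)$. Let
\begin{equation}
D_{0}^{\pm }=-iE\pm A_{0},\quad D_{j}^{\pm }=\partial _{j}\pm A_{j},\quad
\mathbf{D}^{\pm }=(D_{1}^{\pm },D_{2}^{\pm },D_{3}^{\pm })
\end{equation}
For spin 0 the spinor consists of $\phi $ and $iD_{\mu }^{+}\phi /m$, with
\begin{equation}
\mathbf{D}^{-}\cdot \mathbf{D}^{+}\phi =(m^{2}-A_{0}^{2}-E^{2})\phi ,\qquad
\mathbf{J}=\frac{2}{m}\im (\phi ^{\ast }\mathbf{D}^{+}\phi )  \label{s0}
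\end{equation}
For spin 1 we write
$\psi ^{T}=(-\chi ,\mathbf{u},i\mathbf{v},i\mathbf{h})$. Then (\ref{dkp})
becomes the system given, in another notation, in \cite{rem}:
\begin{equation}
\begin{aligned}
\mathbf{D}^{-}\cdot \mathbf{v}&=m\chi , &\qquad
\mathbf{D}^{+}\chi &=m\mathbf{v}-(A_{0}-iE)\mathbf{u}\\
\mathbf{D}^{+}\times \mathbf{u}&=m\mathbf{h}, &
\mathbf{D}^{-}\times \mathbf{h}&=(A_{0}+iE)\mathbf{v}-m\mathbf{u}
\end{aligned}
\label{s1}
\end{equation}
and the current is
\begin{equation}
J^{0}=2\im (\mathbf{v}^{\ast }\cdot \mathbf{u}),\qquad
\mathbf{J}=2\im (\chi \mathbf{v}^{\ast }-\mathbf{u}\times \mathbf{h}^{\ast })
\label{cur}
\end{equation}
The potential is bounded but may be discontinuous, and solutions are locally
square-integrable weak solutions. The derivatives that appear in (\ref{s0}) and
(\ref{s1}) are then locally square integrable as well, which justifies the
product rules used below.

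Let $A_{\mu }$ vanish far to the left and be periodic in $y$ and $z$, with
period cell $\Omega $. Potentials depending on $x$ alone are a special case. A
\emph{scattering state} of energy $E>m$ is a solution, Bloch periodic in $y$
and $z$, with two properties.

\begin{itemize}
\item Far to the left it consists of an incident plane wave, of any direction
and polarization, together with reflected and evanescent waves.

\item It is outgoing on the right. That is, in some region $x>X$ it is the
local $L^{2}$ limit, as $\eta \rightarrow 0^{+}$, of solutions of energy
$E+i\eta $ that have the same Bloch periodicity and are square integrable over
$(X,\infty )\times \Omega $.
\end{itemize}

\noindent The second property is the usual principle of limiting absorption.
For plane waves or Bloch waves it selects those that are evanescent or have
positive group velocity, which is the rule adopted in \cite{ccc}. The flux
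$\int_{\Omega }J^{1}\,dy\,dz$ does not depend on $x$. Its ratio to the incident
flux is $T$, and the total reflection coefficient is $R=1-T$. Thus Klein's
paradox occurs exactly when the flux is negative. The left-hand region serves
only to define $R$, so a tail that decays fast enough for $R$ to be defined
would not affect the bounds that follow.

We shall control the sign of the flux by the following remark. Suppose that each
solution of energy $E+i\eta $ gives a function of $x$ that is integrable and
nonincreasing for large $x$, and that these functions converge locally in
$L^{1}$ to a positive multiple of the flux. An integrable nonincreasing function
on a half-line is nonnegative. Therefore $T\geq 0$.

For spin 0 at the energy $E+i\eta $, Eq.~(\ref{s0}) gives
\begin{equation}
\nabla \cdot \mathbf{J}=-\frac{4E\eta }{m}|\phi |^{2}\leq 0
\end{equation}
so the remark applies to $\int_{\Omega }J^{1}\,dy\,dz$ for every potential. For
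spin 1 the charge density has no definite sign, and the current has to be
modified. At the energy $E+i\eta $, Eqs.~(\ref{s1}) imply
\begin{equation}
\begin{aligned}
\nabla \cdot (\chi \mathbf{v}^{\ast })&=m(|\chi |^{2}+|\mathbf{v}|^{2})
-(A_{0}-iE+\eta )\,\mathbf{v}^{\ast }\cdot \mathbf{u}\\
\nabla \cdot (\mathbf{u}\times \mathbf{h}^{\ast })&=
m(|\mathbf{u}|^{2}+|\mathbf{h}|^{2})
-(A_{0}-iE-\eta )\,\mathbf{v}^{\ast }\cdot \mathbf{u}
\end{aligned}
\end{equation}
The space components of the potential have cancelled. For a real constant $a$,
define
\begin{equation}
\widetilde{\mathbf{J}}=\mathbf{J}-2\eta \re
\frac{\chi \mathbf{v}^{\ast }+\mathbf{u}\times \mathbf{h}^{\ast }}{E+ia}
\end{equation}
Since $A_{0}-iE=(A_{0}-a)-i(E+ia)$, one finds
\begin{equation}
\nabla \cdot \widetilde{\mathbf{J}}=-2\eta \left[
\frac{mE}{E^{2}+a^{2}}\,\psi ^{\dagger }\psi
-2(A_{0}-a)\re \frac{\mathbf{v}^{\ast }\cdot \mathbf{u}}{E+ia}\right]
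\end{equation}
Now $2|\mathbf{v}^{\ast }\cdot \mathbf{u}|\leq \psi ^{\dagger }\psi $, so the
bracket is nonnegative wherever
\begin{equation}
|A_{0}-a|\leq \frac{mE}{\sqrt{E^{2}+a^{2}}}  \label{cond}
\end{equation}
If this holds for all large $x$, the remark applies to
$\int_{\Omega }\widetilde{J}^{1}\,dy\,dz$. We have proved our first result.

\medskip
\noindent \textbf{Theorem 1.} \emph{Every spin-0 scattering state has
$R\leq 1$. Every spin-1 scattering state has $R\leq 1$ if there is a constant
$a$ such that (\ref{cond}) holds for all large $x$. In particular, $R\leq 1$ at
all energies, angles and polarizations if $A_{0}$ tends uniformly to a constant
as $x\rightarrow \infty $, or if $|A_{0}|\leq m$ for all large $x$.}
\medskip

To see what happens for spin 1 when (\ref{cond}) fails, let $A_{3}=0$ and let
nothing depend on $z$. The components $u_{3}$, $v_{3}$, $h_{1}$, $h_{2}$ then
decouple, and $u_{3}$ obeys (\ref{s0}) with the same current. Writing
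$h=h_{3}$, the other six equations are
\begin{equation}
\begin{aligned}
mv_{2}&=D_{0}^{+}u_{2}+D_{2}^{+}\chi , &\qquad
mu_{1}&=-D_{0}^{-}v_{1}-D_{2}^{-}h\\
D_{1}^{+}u_{2}&=mh+D_{2}^{+}u_{1}, &
D_{1}^{+}\chi &=mv_{1}-D_{0}^{+}u_{1}\\
D_{1}^{-}v_{1}&=m\chi -D_{2}^{-}v_{2}, &
D_{1}^{-}h&=mu_{2}+D_{0}^{-}v_{2}
\end{aligned}
\label{six}
\end{equation}
with $J^{1}=2\im (v_{1}^{\ast }\chi +u_{2}^{\ast }h)$. They describe bosons
polarized in the $xy$-plane, and show that $u_{2}$, $\chi $, $v_{1}$ and $h$
are continuous in $x$. Take potentials depending only on $x$ and waves
proportional to $\exp (ipy)$, and put
\begin{equation}
M^{2}=m^{2}+p^{2},\qquad \kappa ^{2}=M^{2}-E^{2}
\end{equation}
For two classes of potentials, with arbitrary profiles, (\ref{six}) is
equivalent to
\begin{equation}
\Phi ^{\prime }=\Psi -\Gamma \Phi ,\qquad
\Psi ^{\prime }=\Gamma \Psi +(\kappa ^{2}-A_{\mu }A^{\mu }-\Gamma ^{2})\Phi
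\label{red}
\end{equation}
where the two-component functions $\Phi $ and $\Psi $ are continuous. The
verification is in Appendix A.

\begin{itemize}
\item Class A. Here $A_{2}=0$, and
\begin{equation}
\Phi =\begin{pmatrix}u_{2}\\ v_{1}\end{pmatrix},\quad
\Psi =\frac{1}{m}\begin{pmatrix}M^{2}h-pEv_{1}\\ M^{2}\chi -pEu_{2}\end{pmatrix},
\quad
\Gamma =\begin{pmatrix}A_{1}&-ipA_{0}/m\\ ipA_{0}/m&-A_{1}\end{pmatrix}
\label{clA}
\end{equation}
For real $E$ one has $J^{1}=(2m/M^{2})\im (\Phi ^{\dagger }\Psi )$.

\item Class B. Here $A_{1}=0$ and $A_{0}=-A_{2}=W(x)$, so the potential is
lightlike. With $U=u_{2}-\chi $, $H=h-v_{1}$, $\Delta =(p-E)/m\neq 0$ and
$\gamma =1+\Delta E/m$,
\begin{equation}
\Phi =\begin{pmatrix}U\\ H\end{pmatrix},\quad
\Psi =m\begin{pmatrix}\gamma H+\Delta ^{2}h\\ \gamma U-\Delta ^{2}\chi \end{pmatrix},
\quad
\Gamma =\Delta W\begin{pmatrix}0&i\\ -i&0\end{pmatrix}
\label{clB}
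\end{equation}
For real $E$ one has $J^{1}=2\im (\Phi ^{\dagger }\Psi )/(m\Delta ^{2})$.
\end{itemize}

\noindent Whenever $\Gamma $ is Hermitian, (\ref{red}) gives
\begin{equation}
(\Phi ^{\dagger }\Psi )^{\prime }=|\Psi |^{2}
+\Phi ^{\dagger }(\kappa ^{2}-A_{\mu }A^{\mu }-\Gamma ^{2})\Phi  \label{mono}
\end{equation}
In class A this holds for complex energies too, and at $E+i\eta $ it yields
$\im (\Phi ^{\dagger }\Psi )^{\prime }=-2E\eta |\Phi |^{2}\leq 0$. Our remark
applies once more. A rotation about the $x$-axis brings any transverse momentum
onto the $y$-axis, and we obtain a complement to Theorem 1: \emph{a potential
$(A_{0}(x),A_{1}(x),0,0)$ has $R\leq 1$ at every angle and polarization, whether
or not it satisfies (\ref{cond}).}

The square step $A_{0}=V_{0}\theta (x)$, $A_{1}=V_{1}\theta (x)$ belongs to
class A. It separates into three channels, namely $u_{3}$ and the two
eigenvectors of $\Gamma $. In each of them the wave function is continuous at
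$x=0$ and its logarithmic derivative drops there by
\begin{equation}
g=V_{1}\quad \text{or}\quad g=\pm \sqrt{V_{1}^{2}+V_{0}^{2}p^{2}/m^{2}}
\end{equation}
respectively. Let $k^{2}=E^{2}-M^{2}$ and $q^{2}=k^{2}+V_{0}^{2}-V_{1}^{2}$. The
reflected amplitude is $(k-q+ig)/(k+q-ig)$. Hence $R=1$ for $q^{2}\leq 0$, and
otherwise
\begin{equation}
R=\frac{(k-q)^{2}+g^{2}}{(k+q)^{2}+g^{2}},\qquad
T=\frac{4kq}{(k+q)^{2}+g^{2}}  \label{RT}
\end{equation}
At $p=0$ these formulas differ from those in the preprint \cite{ccc} by the term
$V_{1}^{2}$. That term comes from the delta function in $dA_{1}/dx$, which was
taken into account in \cite{dbl0}.

The step also binds a surface wave. For $V_{1}=0$ and $g>0$, matching
$e^{\kappa x}$ to $e^{-\tilde{\kappa}x}$ requires $\kappa +\tilde{\kappa}=g$ and
$\kappa ^{2}-\tilde{\kappa}^{2}=V_{0}^{2}$. Both decay rates are positive when
$|p|>m$, and then
\begin{equation}
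E^{2}=M^{2}-\frac{V_{0}^{2}M^{4}}{4m^{2}p^{2}}  \label{surf}
\end{equation}
For $|V_{0}|>2m$ this energy is imaginary, so $R\leq 1$ should not be read as a
guarantee of stability. For $0<|V_{0}|<2m$ and large $|p|$, the phase velocity
is less than that of light. This suggests stacking many steps and letting them
slide along their planes, which leads to class B.

Fix any $E>m$, and from now on let $k=\sqrt{E^{2}-m^{2}}$ and
$\ell =\pi /(2k)$. Consider normal incidence on the potential
\begin{equation}
\begin{aligned}
A_{0}&=-A_{2}=\alpha m\,\theta (x)\,\mathrm{sgn}\sin (\pi x/\ell )\\
A_{1}&=2\varepsilon w(x)\cos Gy,\qquad A_{3}=0
\end{aligned}
\label{pot}
\end{equation}
Here $\alpha >1$, and $w$ equals $1$ on an interval $[-d-\ell ,-d]$ with $d>0$
and vanishes elsewhere. This is a layered half-space with a weak grating in
front of it. The grating produces the diffraction orders $p=nG$,
$n\in \mathbb{Z}$.

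In the layers, (\ref{red}) splits along the eigenvectors of $\Gamma $ into two
problems of the Kronig-Penney type. In these, $\Gamma $ alternates between $g$
and $-g$, where now $g=\pm \alpha (p-E)$. Put
\begin{equation}
\zeta =g^{2}-\kappa ^{2},\quad C=\cosh \kappa \ell ,\quad
S=\frac{\sinh \kappa \ell }{\kappa },\quad F=\zeta S^{2}
\end{equation}
so that $C^{2}-g^{2}S^{2}=1-F$. The transfer matrix of $(\Phi ,\Psi )$ from
$x=0$ to $x=2\ell $ is
\begin{multline}
\begin{pmatrix}C+gS&S\\ -\zeta S&C-gS\end{pmatrix}
\begin{pmatrix}C-gS&S\\ -\zeta S&C+gS\end{pmatrix}\\
=\begin{pmatrix}1-2F&2S(C+gS)\\ -2\zeta S(C-gS)&1-2F\end{pmatrix}
\label{tm}
\end{multline}
and has unit determinant. Bloch waves therefore propagate if $0<F<1$ and are
evanescent if $F>1$. In both cases their ratio $\mu =\Psi (0)/\Phi (0)$ and
their multiplier $\lambda $ obey
\begin{equation}
\mu ^{2}=\zeta \,\frac{gS-C}{gS+C},\qquad
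\lambda =1-2F+2S(C+gS)\mu  \label{mu}
\end{equation}

We now choose $\alpha $ and $G$. The function
$\zeta (p)=\alpha ^{2}(p-E)^{2}+k^{2}-p^{2}$ is a convex parabola with
$\zeta (0)>k^{2}$ and $\zeta (E)=-m^{2}$. Its roots thus satisfy
$0<p_{-}<E<p_{+}$. Their sum is $2\alpha ^{2}E/(\alpha ^{2}-1)$, so
$p_{+}\rightarrow \infty $ as $\alpha \rightarrow 1^{+}$. Take any $\alpha >1$
close enough to $1$ that
\begin{equation}
\frac{g^{2}}{\kappa ^{2}}\leq \alpha ^{2}\,\frac{p_{+}+E}{p_{+}-E}
\leq \frac{5}{4}\qquad \text{for }|p|\geq p_{+}  \label{alpha}
\end{equation}
The equation $\zeta (p_{+})=0$ implies $\alpha ^{2}(p_{+}-E)>p_{+}+E$. At
$p=p_{+}$, with $\ell $ held fixed, we therefore have
\begin{equation}
F=0,\qquad \frac{\partial F}{\partial E}
=2S^{2}\left[ E-\alpha ^{2}(p_{+}-E)\right] <0
\end{equation}
Take $G>p_{+}$ so close to $p_{+}$ that $0<F<1$ and $\partial F/\partial E<0$ at
$p=G$. Let $\kappa _{0}=-ik$, and $\kappa _{n}=\sqrt{n^{2}G^{2}-k^{2}}>0$ for
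$n\neq 0$. The outgoing waves in the layers are then of three kinds.

\begin{itemize}
\item Order $n=0$. Here $C=0$, $S=1/k$ and $F=1+\alpha ^{2}E^{2}/k^{2}>1$. The
wave is evanescent and $\mu $ is real, so it carries no flux.

\item Orders $n\neq 0,1$. Here $nG$ lies outside $[0,p_{-}+p_{+}]$, so
$\zeta >\zeta (0)>k^{2}$. Since $S\geq \ell $, it follows that
$F>\pi ^{2}/4>1$, and hence $|g|S>C$. Again $\mu $ is real and there is no flux.
The decaying wave is the one with $(C+gS)\mu >0$. Thus $\mu <0$ if $g<0$, and
$0<\mu <\sqrt{\zeta }$ if $g>0$. By (\ref{alpha}), in both cases
\begin{equation}
\mu \leq \kappa _{n}/2  \label{mub}
\end{equation}

\item Order $n=1$. Write $F=\sin ^{2}\vartheta $ with $0<\vartheta <\pi /2$, so
that $\lambda =e^{\pm 2i\vartheta }$. Because $\partial F/\partial E<0$, the
replacement $E\rightarrow E+i\eta $ makes $\im \vartheta $ negative. The
outgoing wave, which is the one with positive group velocity, therefore has
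$\lambda =e^{-2i\vartheta }$. Since now $C>|g|S$, Eq.~(\ref{mu}) gives
\begin{equation}
\mu =-\frac{i\sin 2\vartheta }{2S(C+gS)},\qquad
J^{1}=\frac{2\im \mu }{m\Delta ^{2}}\,|\Phi (0)|^{2}<0  \label{neg}
\end{equation}
for both signs of $g$.
\end{itemize}

\noindent So the only waves able to travel into the layers carry negative flux.
Every scattering state polarized in the $xy$-plane has $R\geq 1$, with strict
inequality if the order $n=1$ is excited. Appendix B proves that, for suitable
$d$ and all small $\varepsilon >0$, the scattering state exists, is unique and
does excite that order. Appendix C proves that a finite stack of weaker layers,
placed in front of the grating, makes $R$ arbitrarily large. As $\alpha $ can be
arbitrarily close to $1$, we arrive at our second result.

\medskip
\noindent \textbf{Theorem 2.} \emph{Let $E>m$ and $\Lambda >m$. There is a static
nonminimal vector potential, with all $|A_{\mu }|<\Lambda $, such that $R>1$ for
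spin-1 bosons of energy $E$ incident normally from empty space with any
polarization in the $xy$-plane. Moreover, with all $|A_{\mu }|<\Lambda $, the
potential and the polarization can be chosen so that $R$ exceeds any given
number.}
\medskip

The effect does not rest on an instability of the layered medium. The
time-dependent form of (\ref{s1}) is Hamiltonian, with $\mathbf{u}$ and
$\mathbf{v}^{\ast }$ conjugate and with the conserved energy
\begin{equation}
\int d^{3}x\left[ m\,\psi ^{\dagger }\psi
-2A_{0}\re (\mathbf{v}^{\ast }\cdot \mathbf{u})\right]
\end{equation}
This is positive definite if $\sup |A_{0}|<m$. A boost along the $y$-axis keeps
the layers static and multiplies their lightlike potential by a factor as small
as we please. The layers alone are thus a stable medium seen from a moving
frame. The grating is static only in the original frame, and there it couples
free bosons to waves of negative energy.

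One can also see why the argument from charge conjugation is insufficient. That
symmetry reverses the charge and maps $(E,p)$ to $(-E,-p)$. It makes the
spectrum symmetric, but it does not fix the sign of the charge at a given
positive $E$. In class B the coupling depends on $p-E$, and the waves
(\ref{neg}) carry negative charge although $E>m$.

In summary, at any fixed $E>m$ the least upper bound of $R$, over all
scattering states of all potentials with $|A_{0}|\leq \Lambda $, is
\begin{equation}
\sup R=
\begin{cases}
1 & \text{for spin 0 and any }\Lambda \\
1 & \text{for spin 1 and }\Lambda \leq m \\
\infty & \text{for spin 1 and }\Lambda >m
\end{cases}
\end{equation}
The value $1$ is attained by a high enough step in $A_{1}$. The absence of
Klein's paradox found in \cite{ccc} extends to steps of any shape, with any
space components, at any angle of incidence. For spin 1, however, it is not a
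property of the coupling itself, and the threshold is exactly $|A_{0}|=m$.

\bigskip \bigskip

\noindent \textbf{Appendix A}

In class A the first line of (\ref{six}) is
\begin{equation}
mv_{2}=(A_{0}-iE)u_{2}+ip\chi ,\qquad mu_{1}=(A_{0}+iE)v_{1}-iph  \label{a1}
\end{equation}
Inserting it in the equations for $u_{2}$ and $v_{1}$ gives
\begin{equation*}
D_{1}^{+}u_{2}=\Psi _{1}+\frac{ipA_{0}}{m}v_{1},\qquad
D_{1}^{-}v_{1}=\Psi _{2}-\frac{ipA_{0}}{m}u_{2}
\end{equation*}
which is the first of Eqs.~(\ref{red}). The last two lines of (\ref{six}) also
give
\begin{align*}
mD_{1}^{-}\Psi _{1}&=M^{2}(mu_{2}-A_{0}v_{2})-mE(imv_{2}+p\chi )\\
mD_{1}^{+}\Psi _{2}&=M^{2}(mv_{1}-A_{0}u_{1})+mE(imu_{1}-ph)
\end{align*}
By (\ref{a1}) these become
\begin{equation*}
D_{1}^{-}\Psi _{1}=\omega u_{2}-\frac{ipA_{0}}{m}\Psi _{2},\qquad
D_{1}^{+}\Psi _{2}=\omega v_{1}+\frac{ipA_{0}}{m}\Psi _{1}
\end{equation*}
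with $\omega =\kappa ^{2}-M^{2}A_{0}^{2}/m^{2}$. Since
$\Gamma ^{2}=A_{1}^{2}+p^{2}A_{0}^{2}/m^{2}$, this is the second of
Eqs.~(\ref{red}).

In class B the system (\ref{six}) reads
\begin{align*}
mv_{2}&=(W-iE)U+im\Delta \chi , & mu_{1}&=-(W+iE)H-im\Delta h\\
U^{\prime }&=mH+im\Delta u_{1}, & \chi ^{\prime }&=m(h-H)-(W-iE)u_{1}\\
H^{\prime }&=mU+im\Delta v_{2}, & h^{\prime }&=m(U+\chi )-(W+iE)v_{2}
\end{align*}
Eliminating $u_{1}$ and $v_{2}$ gives $U^{\prime }=\Psi _{1}-i\Delta WH$ and
$H^{\prime }=\Psi _{2}+i\Delta WU$. Using
$m^{2}(\gamma +\Delta ^{2})+m\Delta E=\kappa ^{2}$, we further obtain
\begin{align*}
\Psi _{1}^{\prime }&=m^{2}\left[ (\gamma +\Delta ^{2})U+\Delta ^{2}\chi
+i\Delta v_{2}\right] -m\Delta ^{2}Wv_{2}=\kappa ^{2}U+i\Delta WH^{\prime }\\
\Psi _{2}^{\prime }&=m^{2}\left[ (\gamma +\Delta ^{2})H-\Delta ^{2}h
+i\Delta u_{1}\right] +m\Delta ^{2}Wu_{1}=\kappa ^{2}H-i\Delta WU^{\prime }
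\end{align*}
That is, $\Psi ^{\prime }=\kappa ^{2}\Phi +\Gamma \Phi ^{\prime }$, which is
(\ref{red}) with $A_{\mu }A^{\mu }=0$. In both classes the map from
$(u_{2},\chi ,v_{1},h)$ to $(\Phi ,\Psi )$ is invertible and independent of $x$,
so (\ref{six}) and (\ref{red}) are equivalent.

\bigskip

\noindent \textbf{Appendix B}

We construct the scattering state of (\ref{pot}). From here on the subscript $n$
labels the diffraction order. Let $Y_{n}=(U,\chi ,H,h)_{n}^{T}$, and define
\begin{equation}
f_{n}^{\pm }=\frac{1}{2}\left( \Phi _{n}\mp \frac{\Psi _{n}}{\kappa _{n}}\right) ,
\qquad Z_{n}=\begin{pmatrix}f_{n}^{+}\\ f_{n}^{-}\end{pmatrix}=B_{n}Y_{n}
\end{equation}
where the matrix $B_{n}$ is read off from (\ref{clB}). In empty space
$f_{n}^{\pm }$ is proportional to $\exp (\mp \kappa _{n}x)$. Since $0<E<G$, both
$|\Delta _{n}|$ and $|\kappa _{n}|$ lie between two positive multiples of
$1+|n|$, and $\gamma _{n}=O(1+|n|)$. Hence $|Z_{n}|$ is equivalent, uniformly in
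$n$, to
\begin{equation}
|U_{n}|+|H_{n}|+(1+|n|)(|\chi _{n}|+|h_{n}|)  \label{norm}
\end{equation}
The component $A_{1}$ enters (\ref{six}) only through $D_{1}^{\pm }$. It adds
$\varepsilon w\Sigma (Y_{n-1}+Y_{n+1})$ to $Y_{n}^{\prime }$, where
$\Sigma =\mathrm{diag}(-1,-1,1,1)$. Equivalently, it adds
$\varepsilon s_{n}^{\pm }$ to the derivative of $f_{n}^{\pm }$, where
\begin{equation}
\begin{pmatrix}s_{n}^{+}\\ s_{n}^{-}\end{pmatrix}
=w\,B_{n}\Sigma \left( B_{n-1}^{-1}Z_{n-1}+B_{n+1}^{-1}Z_{n+1}\right)
\end{equation}
By (\ref{norm}), the matrices $B_{n}\Sigma B_{n\pm 1}^{-1}$ are bounded uniformly
in $n$.

The outgoing condition is $f_{n}^{-}(0)=r_{n}f_{n}^{+}(0)$. The matrix $r_{n}$ is
diagonal in the orthonormal eigenbasis of $\Gamma $, with entries
$(\kappa _{n}+\mu )/(\kappa _{n}-\mu )$. These have modulus $1$ for $n=0,1$. For
the other orders their modulus is at most $3$, by (\ref{mub}). To the left of
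$x_{0}=-d-\ell $ we require $f_{n}^{+}=\delta _{n0}\Phi _{\mathrm{in}}e^{ikx}$,
where $\Phi _{\mathrm{in}}\in \mathbb{C}^{2}$ specifies the incident
polarization. The scattering problem is therefore equivalent to
\begin{equation}
\begin{aligned}
f_{n}^{+}(x)&=\delta _{n0}\Phi _{\mathrm{in}}e^{ikx}
+\varepsilon \int_{x_{0}}^{x}e^{-\kappa _{n}(x-x^{\prime })}
s_{n}^{+}(x^{\prime })\,dx^{\prime }\\
f_{n}^{-}(x)&=e^{\kappa _{n}x}r_{n}f_{n}^{+}(0)
-\varepsilon \int_{x}^{0}e^{\kappa _{n}(x-x^{\prime })}
s_{n}^{-}(x^{\prime })\,dx^{\prime }
\end{aligned}
\label{int}
\end{equation}
on $[x_{0},0]$. Substituting the first line in the second puts this in the form
$Z=Z^{(0)}+\varepsilon KZ$. All the exponentials have modulus at most $1$, and
only neighbouring orders are coupled. Thus, for any $\rho >0$, the operator $K$
is bounded in the norm $\sup_{n}\rho ^{|n|}\max_{x}|Z_{n}(x)|$.

Fix $\rho >e^{2\ell G}$. For small $\varepsilon $ the Neumann series converges
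and solves (\ref{int}). Continue each order into $x>0$ as an outgoing Bloch wave.
Within one period it grows at most by $e^{2\ell G|n|}$ times a polynomial in $n$,
and from one period to the next it is multiplied by $\lambda $, with
$|\lambda |\leq 1$. The sum over $n$ therefore converges uniformly and solves
(\ref{six}). Each term is the limit of its decaying continuation to $E+i\eta $,
because the eigenvalues of (\ref{tm}) are simple. Keeping a finite number of
these continuations, and letting that number grow slowly as
$\eta \rightarrow 0$, shows that the sum is outgoing. As for uniqueness, the
$Z_{n}$ of any locally square-integrable solution of (\ref{int}) grow at most
polynomially in $n$. The same contraction argument with $\rho =1/2$ then applies.

It remains to show that the order $n=1$ is excited. Without the grating only the
order $n=0$ is present, with $f_{0}^{+}=\Phi _{\mathrm{in}}e^{ikx}$ and
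$f_{0}^{-}=r_{0}\Phi _{\mathrm{in}}e^{-ikx}$. For a wave with $p=0$ and
$\Psi =\pm ik\Phi $, Eq.~(\ref{clB}) gives
\begin{equation}
h=\frac{k^{2}H\pm imkU}{E^{2}},\qquad \chi =-\frac{k^{2}U\pm imkH}{E^{2}}
\end{equation}
Applying $B_{1}\Sigma $ and integrating, we get
\begin{equation}
f_{1}^{+}(0)=\varepsilon \left[ IN+I^{\ast }N^{\ast }r_{0}+O(\varepsilon )\right]
\Phi _{\mathrm{in}}  \label{born}
\end{equation}
Here the asterisk conjugates each entry, and
\begin{gather*}
I=\int_{-d-\ell }^{-d}e^{(\kappa _{1}+ik)x}\,dx\neq 0,\qquad
N=\frac{1}{2\kappa _{1}}\begin{pmatrix}-\nu &-\xi \\ \xi &\nu \end{pmatrix}\\
\nu =\kappa _{1}+\frac{ik(G-E)^{2}}{E^{2}},\qquad
\xi =m\gamma _{1}+\frac{m\Delta _{1}^{2}k^{2}}{E^{2}}
\end{gather*}
The number $\xi $ is real and $\nu ^{2}$ is not, so $\det N\neq 0$. Therefore
$\det (\tau N+N^{\ast }r_{0})$ vanishes for at most two values of $\tau $. As $d$
varies, $\tau =I/I^{\ast }$ runs over the whole unit circle. Choose $d$ so as to
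avoid those values. For small $\varepsilon >0$ the matrix in (\ref{born}) is then
invertible. So is $1+r_{1}$, whose eigenvalues are
$2\kappa _{1}/(\kappa _{1}-\mu )$. Hence $\Phi _{1}(0)=(1+r_{1})f_{1}^{+}(0)$ is
nonzero for every $\Phi _{\mathrm{in}}\neq 0$, and (\ref{neg}) gives $R>1$.

\bigskip

\noindent \textbf{Appendix C}

Keep the potential of Appendix B. To the left of the grating the order $n=0$ is
$\Phi _{\mathrm{in}}e^{ikx}+\mathcal{R}\Phi _{\mathrm{in}}e^{-ikx}$, with a
$2\times 2$ matrix $\mathcal{R}$. Since $R>1$ for every $\Phi _{\mathrm{in}}$,
there is $b>0$ such that
\begin{equation}
|\mathcal{R}\Phi _{\mathrm{in}}|^{2}\geq (1+2b)|\Phi _{\mathrm{in}}|^{2}
\end{equation}
In particular $|\det \mathcal{R}|>1$. In the region $-L-2j\ell <x<-L$, with
$L>-x_{0}$, insert a mirror made of $j$ periods of the layers in (\ref{pot}),
with $\alpha $ replaced by $\tilde{\alpha}\in [0,1/2]$.

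For $n\neq 0$, Eq.~(\ref{alpha}) gives $\Gamma ^{2}<\kappa _{n}^{2}$ in the
mirror. By (\ref{mono}), a solution that vanishes as $x\rightarrow -\infty $ then
has
\begin{equation}
\kappa _{n}\left( |f_{n}^{-}|^{2}-|f_{n}^{+}|^{2}\right)
=\re (\Phi _{n}^{\dagger }\Psi _{n})\geq 0\qquad \text{at }x=-L
\end{equation}
Such solutions are thus characterized by
$f_{n}^{+}(-L)=\tilde{r}_{n}f_{n}^{-}(-L)$, with $\Vert \tilde{r}_{n}\Vert \leq 1$.
For these orders the mirror adds the term
$e^{-\kappa _{n}(x+x_{0}+2L)}\tilde{r}_{n}f_{n}^{-}(x_{0})$ to the first line of
(\ref{int}). Its operator norm tends to zero as $L\rightarrow \infty $. If
$\Phi _{\mathrm{in}}$ is still prescribed between the mirror and the grating, the
system is therefore solvable for large $L$, and it defines a matrix
$\mathcal{R}_{L}$ that tends to $\mathcal{R}$. For large $L$ the factor
$e^{-\kappa _{n}(x_{0}+L)}$ in $f_{n}^{-}(-L)$ also makes the sum over $n$
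converge inside the mirror and to its left.

For $n=0$, let $\tilde{t}$ be the transmission matrix of the mirror and
$\tilde{r}$ its reflection matrix from the right, referred to $x=-L$. The
amplitude $\Phi _{\mathrm{ext}}$ of the wave arriving from $x=-\infty $ satisfies
\begin{equation}
\tilde{t}\,\Phi _{\mathrm{ext}}
=\left( 1-e^{2ikL}\tilde{r}\mathcal{R}_{L}\right) \Phi _{\mathrm{in}}  \label{fp}
\end{equation}
For $\tilde{\alpha}=1/2$ the mirror has $F=1+E^{2}/(4k^{2})>1$, so it becomes
totally reflecting as $j\rightarrow \infty $. Fix $j$ so that
$|\det (\tilde{r}\mathcal{R})|>1$ at $\tilde{\alpha}=1/2$, and let $b^{\prime }$
be the maximum of $\Vert \tilde{t}^{-1}\Vert $ over
$0\leq \tilde{\alpha}\leq 1/2$. At $\tilde{\alpha}=0$ one has $\tilde{r}=0$. By
continuity, for any $0<\sigma <1$ there is an $\tilde{\alpha}$ at which
$\tilde{r}\mathcal{R}$ has spectral radius $1-\sigma $.

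Choose the phase $e^{2ikL}$ so that $1-\sigma $ is an eigenvalue of
$e^{2ikL}\tilde{r}\mathcal{R}$, and take $\Phi _{\mathrm{in}}$ to be a
corresponding eigenvector. Now increase $L$ in steps of $\pi /k$. Eventually the
matrix on the right of (\ref{fp}) is invertible, and
\begin{equation*}
0<|\Phi _{\mathrm{ext}}|\leq 2b^{\prime }\sigma |\Phi _{\mathrm{in}}|,\qquad
|\mathcal{R}_{L}\Phi _{\mathrm{in}}|^{2}\geq (1+b)|\Phi _{\mathrm{in}}|^{2}
\end{equation*}
The flux of the order $n=0$ is the same on both sides of the mirror. Hence
\begin{equation}
R-1=\frac{|\mathcal{R}_{L}\Phi _{\mathrm{in}}|^{2}-|\Phi _{\mathrm{in}}|^{2}}
{|\Phi _{\mathrm{ext}}|^{2}}\geq \frac{b}{(2b^{\prime }\sigma )^{2}}
\end{equation}
The constants $b$ and $b^{\prime }$ do not depend on $\sigma $, so $R$ can be made
arbitrarily large. The mirror has $|A_{\mu }|\leq m/2$, and the proof of
Theorem 2 is complete.

\end{document}
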